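\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Ew{{\mathbb E}_\omega}
\def\Pw{{\mathbb P}_\omega}
\def\ind{{\bf 1}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Modulated Branching Processes, Common Shocks\\ and Cross-Sectional Power Laws}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power laws are usually measured in cross sections, by recording the sizes of many cities, firms or fortunes on one date. These objects have lived through the same booms and recessions. Their empirical distribution therefore estimates the law of the size \emph{conditional} on a common history. The Kesten--Goldie theory, and the theory of reflected modulated branching processes of Jelenkovi\'c and Tan, describe instead the law averaged over that history.

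We determine the conditional tail for objects that receive private shocks on top of an arbitrary stationary and ergodic common environment. We prove an almost sure exact asymptotic formula, with no G\"artner--Ellis or mixing condition. The tail is regularly varying, and its index depends only on the one-period law of the environment. For i.i.d.\ and finite Markov environments we show that, outside an explicit degenerate case, the classical picture fails in three ways. The Pareto ``constant'' does not exist, and its logarithm converges after rescaling to a Brownian motion in $\log x$. The local Pareto exponent at size $x$ fluctuates on the scale $(\log x)^{-1/3}$ according to Chernoff's distribution. Finally, nearly all objects larger than $x$ left the lower barrier within a bounded number of generations of one another.

\vspace{0.15in}
\noindent{\bf Keywords:} Modulated branching processes, reflective barriers, common shocks, quenched power laws, regular variation, queueing duality, cube-root asymptotics, Chernoff's distribution, localization.
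\end{abstract}

\section{Introduction}

Most of the evidence for power laws comes from cross sections. Pareto tabulated the incomes of many households in one year, Auerbach and Zipf ranked the cities of one country at one census, and modern studies of firms and fortunes proceed in the same way; see \cite{Ga99,Mi04}. The standard explanation is random proportional growth above a lower barrier. For i.i.d.\ growth factors, Kesten \cite{Ke73} and Goldie \cite{Go91} proved that this mechanism produces a tail asymptotic to $Cx^{-\alpha}$.

Jelenkovi\'c and Tan \cite{JT10} gave the explanation a microscopic basis. In their model an object consists of individuals that reproduce at a rate set by a stationary modulating process, and its size is reflected at a barrier. Under G\"artner--Ellis conditions they proved that the stationary size $\Lambda$ satisfies $\P[\Lambda>x]=x^{-\alpha^*+o(1)}$. The exponent is that of the dual queue, found by Glynn and Whitt \cite{GW94}. They also obtained exact asymptotics for i.i.d.\ modulation. Exact tails are now known for affine recursions with Markov-dependent coefficients \cite{Sa05,Ro07,Co09,AB26} and certain chains of infinite order \cite{Gh10}, for Markov multiplicative processes with reset \cite{BT22}, and for branching processes with immigration in an i.i.d.\ environment \cite{BK22}.

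All of these results concern the law of one object averaged over its environment. This is what a cross section estimates if every object has its own independent environment. However, the baby booms and recessions that motivate the model of \cite{JT10} are shared by all objects, as are the aggregate shocks of macroeconomic models \cite{KS98}. If $\omega$ denotes the shared history, then the fraction of objects larger than $x$ estimates $\Pw[\Lambda>x]=\P[\Lambda>x\mid\omega]$. To decide whether proportional growth explains the observed laws, one needs the tail of this conditional, or \emph{quenched}, distribution.

Our main result, Theorem~\ref{th:main}, finds this tail up to a factor $1+o(1)$ for almost every $\omega$. The common environment may be any stationary and ergodic sequence, and each object also receives private shocks that are uniformly nonlattice. The tail is regularly varying with a deterministic index $-\alpha$, where $\alpha$ solves
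\[
\E\log\Ew[\mu^\alpha]=0
\]
and $\mu$ is the mean number of children in one period. The persistence of booms and recessions, which strongly affects $\alpha^*$, has no effect on $\alpha$. Private shocks are essential: without them the cross section has all moments finite, even when the averaged law is a power law (Theorem~\ref{th:none}).

Common shocks nevertheless leave a permanent mark. Suppose that $\omega$ is i.i.d.\ or a finite Markov chain. Theorem~\ref{th:bm} shows that
\[
\log\Pw[\Lambda>x]=-\alpha\log x+V_{\lfloor \log x/m\rfloor}+O\big((\log x)^{1/3}\log\log x\big),
\]
where $m>0$ is a constant and $V$ is a centered walk built from the past of the environment. Unless $V$ is bounded, $x^\alpha\Pw[\Lambda>x]$ oscillates between $0$ and $\infty$, so the Kesten--Goldie conclusion is false for almost every cross section. Theorem~\ref{th:cube} identifies the local shape of the log-log plot. It is the maximum of a Brownian motion minus a moving parabola, and the local exponent has Chernoff fluctuations of order $(\log x)^{-1/3}$. Theorem~\ref{th:loc} exhibits the cause. With no common shocks, the ages of the objects larger than $x$ are spread over at least order $\sqrt{\log x}$ generations. With common shocks they concentrate on boundedly many generations, so the tail is supplied by a single cohort.

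Several earlier works study conditional questions of a coarser or different kind. Quenched moments of branching processes in a random environment are treated in \cite{HL14}. Gomez \cite{Gom25} relates the tail index of wealth under aggregate risk to average logarithmic growth. The equation for $\alpha$ is in the spirit of these results, and the contribution of this paper lies beyond the exponent. For a sum of conditionally independent variables with a \emph{fixed} number of terms, sharp conditional large deviations and their Gaussian fluctuations appear in \cite{DK99,BM15}. Sharp averaged large deviations for a branching process at a fixed generation appear in \cite{BD22}. In a stationary population the number of terms is selected by the environment, and this selection causes the cube-root scaling and the localization. We know of no earlier exact asymptotics for the quenched stationary tail in this setting.

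The proofs borrow the telescoping sum of Goldie \cite{Go91}, the device of raising the barrier from \cite{JT10}, and the change of measure of Bahadur and Ranga Rao \cite{BR60}. The limit objects are those of Chernoff \cite{Ch64} and Groeneboom \cite{Gr89}. The localization is of the type that Golosov \cite{Gol84} discovered for Sinai's walk. The main new step is a sharp estimate for a branching process that is uniform over all stretches of the environment. Uniformity is needed because the tail is dominated by exceptional starting times.

Section~\ref{s:model} defines the model. Section~\ref{s:main} states the exact asymptotics, and Section~\ref{s:fluct} describes the fluctuations. Section~\ref{s:related} treats finite samples and affine recursions. The longer proofs are collected in Section~\ref{s:proofs}.

\section{Reflected Modulated Branching Processes in a Common Environment}\label{s:model}

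Let $\omega=\{\omega_n\}_{n\in\mathbb Z}$ be a stationary and ergodic sequence, called the common environment. Given $\omega$, the states $\{J_n\}$ of an object are independent, and $J_n$ has law $\nu(\omega_n,\cdot)$ for a fixed kernel $\nu$. All state spaces are standard Borel. In state $j$ the number of children of an individual is distributed as a nonnegative integer variable $B(j)$ with mean $\mu(j)\in(0,\infty)$. Given $\omega$ and $\{J_n\}$, the variables $B_n^i$ are independent and $B_n^i$ is distributed as $B(J_n)$. Different objects share $\omega$ and are independent given $\omega$. We write $\Pw$ and $\Ew$ for conditional probability and expectation given $\omega$.

\begin{definition}[\cite{JT10}]
The reflected modulated branching process with integer barrier $l\ge1$ is given by
\begin{equation}\label{eq:rmbp}
\Lambda_{n+1}=\max\Big(\sum_{i=1}^{\Lambda_n}B_n^i,\ l\Big).
\end{equation}
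\end{definition}

We number generations backward from the date of observation, so that generation $k$ leads from time $-k$ to time $-k+1$. For $k\in\mathbb Z$ put
\[
\Phi_k(z)=\sum_{i=1}^zB_{-k}^i,\qquad X_k=\log\mu(J_{-k}),\qquad \psi_k(\theta)=\log\Ew[e^{\theta X_k}],\qquad \psi(\theta)=\E[\psi_0(\theta)].
\]
Let $S_n=X_1+\dots+X_n$, $\Pi_n=e^{S_n}$ and $\Psi_n=\psi_1+\dots+\psi_n$. We extend $S_n$ and $\Psi_n$ to $n\le0$ by keeping the same increments, with $S_0=\Psi_0=0$. The number of descendants at time $0$ of $z$ individuals alive at time $-n$ is $Z_n(z)=\Phi_1\circ\dots\circ\Phi_n(z)$.

A law on $\mathbb R$ is \emph{nonlattice} if it is not concentrated on any set $a+b\mathbb Z$. Except in Theorem~\ref{th:none}, we always assume the following.
\begin{enumerate}
\item[(A1)] The $\Pw$-law of $X_0$ belongs a.s.\ to a fixed weakly compact set $\cK$ of nonlattice probability laws, and $\sup_{K\in\cK}\int e^{\bar\theta y}K(dy)<\infty$ for some $\bar\theta>0$.
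\item[(A2)] $\psi(\alpha)=0$ for some $\alpha\in(0,\bar\theta)$.
\item[(A3)] For every $r\ge1$, the variable $\Ew|B_0^1/\mu(J_0)-1|^r$ is bounded.
\end{enumerate}
The function $\psi$ is strictly convex and $\psi(0)=0$. Hence $\alpha$ is unique, $\psi<0$ on $(0,\alpha)$, and the constants
\[
m=\psi'(\alpha),\qquad v=\psi''(\alpha),\qquad \beta=\min(1,\alpha/2)
\]
are positive.

\begin{remark}
The assumptions involve only one period of the environment. If $\omega_0$ takes finitely many values, (A1) says that in each of them $X_0$ is nonlattice and has an exponential moment. Condition (A3) holds under the offspring assumptions of \cite[Theorem 3]{JT10}, namely $\inf_j\mu(j)>0$ and $\sup_j\E[e^{\theta|B(j)-\mu(j)|}]<\infty$ for some $\theta>0$. The model does not include private states that persist given $\omega$.
\end{remark}

The stationary state is constructed as in \cite{JT10}.

\begin{lemma}\label{lem:stat}
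For every $z$, a.s.\ $Z_n(z)=0$ for all large $n$. The process \eqref{eq:rmbp} started at time $-n$ from $z\ge l$ takes at time $0$ the value $\Lambda=\max_{k\ge0}Z_k(l)$ for all large $n$.
\end{lemma}

\begin{proof}
Given the states, $Z_n(z)$ has mean $z\Pi_n$. Thus $\Pw[Z_n(z)\ge1]\le\Ew[(z\Pi_n)^\beta]=z^\beta e^{\Psi_n(\beta)}$, which is summable by the ergodic theorem. Since the maps $\Phi_k$ are nondecreasing, the value at time $0$ is $\max(Z_n(z),Z_{n-1}(l),\dots,Z_0(l))$.
\end{proof}

From now on $\{\Lambda_n\}$ is the stationary solution of \eqref{eq:rmbp}, with $\Lambda_0=\Lambda$.

\subsection{Reflected Multiplicative Processes and Queueing Duality}

The associated multiplicative process is the stationary solution of $M_{n+1}=\max(\mu(J_n)M_n,1)$, for which $M=M_0=\max_{n\ge0}\Pi_n$. Its logarithm is the workload of a single server queue \cite{Go91,JT10}. Thus $\Pw[\log M>u]$ is the fraction of workloads above $u$ in a large system of parallel queues whose inputs are modulated by the same process $\omega$.

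\begin{example}\label{ex:lognormal}
Let $\log\mu(J_n)=a(\omega_n)+s\xi_n$, where $s>0$, the $\xi_n$ are independent standard normal variables, and $a$ is bounded with mean $\bar a<0$. Let the offspring laws be Poisson. Then (A1)--(A3) hold, with
\[
\alpha=2|\bar a|/s^2,\qquad m=|\bar a|,\qquad v=s^2 .
\]
The exponent $\alpha$ ignores both the amplitude and the duration of the booms. By contrast, already for i.i.d.\ $\omega$ the averaged exponent $\alpha^*$ of \cite{JT10} solves $\log\E[e^{\theta a(\omega_0)}]+\theta^2s^2/2=0$. So $\alpha^*<\alpha$ unless $a(\omega_0)$ is constant.
\end{example}

\section{Main Results}\label{s:main}

We first define the weights in the asymptotic formula. Let $\Pw^\theta$ be the measure under which the law of each $J_{-k}$ is reweighted by $e^{\theta X_k-\psi_k(\theta)}$, while the offspring laws are unchanged. For $z$ individuals alive at time $-n$, consider the limit of the usual nonnegative martingale and its moment,
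\[
W_n(z)=\lim_{r\to\infty}\frac{\Phi_{n-r+1}\circ\dots\circ\Phi_n(z)}{\exp(X_{n-r+1}+\dots+X_n)},\qquad w_n(z)=\Ew^\alpha\big[W_n(z)^\alpha\big].
\]
Put
\begin{equation}\label{eq:H}
\begin{split}
H_n&=\sum_{z=0}^{l-1}\Pw\big[\Phi_{n+1}(\Lambda_{-n-1})=z\big]\,\big(w_n(l)-w_n(z)\big),\\
H_n^M&=\Ew\Big[\big(1-(e^{X_{n+1}}M_{-n-1})^\alpha\big)^+\Big].
\end{split}
\end{equation}
These are stationary sequences of nonnegative functions of $\omega$. They measure the contribution of the individuals added by the barrier at time $-n$. Finally, let
\[
p_n(x)=\Pw[\Pi_n>x],\qquad U(x)=\sum_{n\ge0}p_n(x).
\]
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is eventually bounded above and below by positive constants.

\begin{theorem}\label{th:main}
For almost every $\omega$, the weights $H_n$ are finite and, as $x\to\infty$,
\begin{equation}\label{eq:main}
\Pw[\Lambda>x]\sim\sum_{n\ge0}H_n\,p_n(x),\qquad \Pw[M>x]\sim\sum_{n\ge0}H_n^M\,p_n(x).
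\end{equation}
Furthermore $\Pw[\Lambda>x]\asymp\Pw[M>x]\asymp U(x)$, with deterministic constants. Both tails are regularly varying with index $-\alpha$, that is, for every $t>0$,
\[
\lim_{x\to\infty}\frac{\Pw[\Lambda>tx]}{\Pw[\Lambda>x]}=\lim_{x\to\infty}\frac{\Pw[M>tx]}{\Pw[M>x]}=t^{-\alpha}.
\]
\end{theorem}

\begin{remark}
The terms in \eqref{eq:main} are explicit. Only the indices $n\sim\log x/m$ contribute. For them, Lemmas~\ref{lem:BR} and \ref{lem:window} give
\[
p_n(x)\sim\frac{e^{\Psi_n(\theta_n)}x^{-\theta_n}}{\alpha\sqrt{2\pi vn}},\qquad\text{where }\Psi_n'(\theta_n)=\log x .
\]
If there is no common environment, then $H_n$ is a constant $H$ and the renewal theorem turns \eqref{eq:main} into $\Pw[\Lambda>x]\sim Hx^{-\alpha}/(\alpha m)$. This is the form of \cite[Theorem 7]{JT10}.
\end{remark}

The next, elementary, result covers the opposite extreme, in which all modulation is shared.

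\begin{theorem}\label{th:none}
Suppose that $J_n=\omega_n$, that $\E\log\mu(J_0)<0$ and that {\rm(A3)} holds. Then, for almost every $\omega$, $\Ew[\Lambda^r]<\infty$ for all $r>0$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:none} applies to the processes of \cite[Theorem 3]{JT10}, whose averaged tail is a power law. Shared expansions and contractions thus produce a power law across dates, but not across objects on one date.
\end{remark}

Theorems~\ref{th:main} and \ref{th:none} are proved in Subsection~\ref{ss:main}.

\section{Fluctuations of the Power Law}\label{s:fluct}

We now study the slowly varying factor in Theorem~\ref{th:main}. Put
\[
u=\log x,\qquad N=u/m,\qquad L(u)=\log\big(x^\alpha\Pw[\Lambda>x]\big),\qquad V_n=\Psi_n(\alpha).
\]
By (A2), $V_n$ is a centered walk. In this section we add the assumption
\begin{enumerate}
\item[(M)] $\omega$ is either i.i.d.\ or an irreducible aperiodic Markov chain on a finite set.
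\end{enumerate}
Then $\sigma^2=\lim_n\E[V_n^2]/n$ exists, and $\sigma=0$ if and only if $V$ is bounded. For i.i.d.\ $\omega$, this means that $\Ew[\mu(J_0)^\alpha]=1$ a.s. Below, $\cB$ is a standard two-sided Brownian motion. The symbol $\Rightarrow$ denotes convergence in distribution under the law of $\omega$, locally uniformly in the case of processes.

\subsection{Brownian Motion in the Log-Log Plot}

\begin{theorem}\label{th:bm}
Assume {\rm(M)}. If $\sigma=0$, then a.s.\ $\Pw[\Lambda>x]\asymp x^{-\alpha}$. If $\sigma>0$, then a.s.
\begin{equation}\label{eq:strong}
L(u)=V_{\lfloor u/m\rfloor}+O(u^{1/3}\log u).
\end{equation}
Consequently $\{L(us)/\sqrt u\}_{s\ge0}\Rightarrow\{\sigma m^{-1/2}\cB(s)\}_{s\ge0}$, and a.s.
\[
\limsup_{u\to\infty}\frac{\pm L(u)}{\sqrt{2u\log\log u}}=\frac{\sigma}{\sqrt m}.
\]
\end{theorem}

\begin{remark}
In Example~\ref{ex:lognormal} with i.i.d.\ $\omega$, every nonconstant $a(\omega_0)$ gives $\sigma>0$. The degenerate case does contain one important model. If growth is normalized as in \cite{Ga99}, so that $\Ew[\mu(J_n)]=1$ in every period, then $\alpha=1$ and $V\equiv0$. Zipf's law obtained in this way survives common shocks, up to bounded factors.
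\end{remark}

\subsection{The Local Exponent and Its Crossovers}

For $\sigma>0$ define
\[
\tau=\Big(\frac{2v\sigma N}{m^2}\Big)^{2/3},\qquad G(t)=\max_{a\in\mathbb R}\{\cB(a)-(a-t)^2\},\qquad \chi=\operatorname*{arg\,max}_{a\in\mathbb R}\{\cB(a)-a^2\}.
\]
The maximizer $\chi$ is a.s.\ unique \cite{KP90}, and its symmetric law is Chernoff's distribution \cite{Ch64,Gr89}. Let $n_x=n_x(\omega)$ be the smallest maximizer of $n\mapsto p_n(x)$. Let $\alpha_x$ solve $\Psi_{n_x}'(\alpha_x)=\log x$, which is a.s.\ possible for large $x$.

\begin{theorem}\label{th:cube}
Assume {\rm(M)} and $\sigma>0$. As $x\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $\displaystyle\Big\{\frac{L(u+m\tau t)-L(u)}{\sigma\sqrt\tau}\Big\}_{t\in\mathbb R}\Rightarrow\{G(t)-G(0)\}_{t\in\mathbb R}$.
\item[(ii)] $\displaystyle\frac{n_x-N}{\tau}\Rightarrow\chi$ \ and \ $\displaystyle\Big(\frac{v\log x}{4\sigma^2}\Big)^{1/3}(\alpha_x-\alpha)\Rightarrow\chi$.
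\item[(iii)] For every $b>0$, in probability,
\[
\sup_{1\le\lambda\le\exp(bu^{1/3})}\Big|\lambda^{\alpha_x}\,\frac{\Pw[\Lambda>\lambda x]}{\Pw[\Lambda>x]}-1\Big|\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) says that the cross section above $x$ is asymptotically Pareto over a growing range, with the random exponent $\alpha_x$. On that range $\alpha_x$ cannot be replaced by $\alpha$. The process $G$ is the Hopf--Lax solution of Burgers' equation with white noise initial velocity \cite{Gr89,FM00}. It consists of parabolic arcs that meet at convex corners. Thus the log-log plot keeps showing crossovers from a steeper to a flatter slope. A single crossover of this kind was observed for the averaged law in the double Pareto example of \cite{JT10}.
\end{remark}

\subsection{Localization of the Age}

The \emph{age} of an object is the time since its last visit to the barrier, $A=\min\{n\ge0:\Lambda_{-n}=l\}$.

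\begin{theorem}\label{th:loc}
Assume {\rm(M)}. If $\sigma=0$, then a.s.\ $\sup_n\Pw[A=n\mid\Lambda>x]=O(u^{-1/2})$. If $\sigma>0$, then
\[
\lim_{k\to\infty}\limsup_{x\to\infty}\E\Big[\Pw\big[\,|A-n_x|>k\ \big|\ \Lambda>x\big]\Big]=0 .
\]
\end{theorem}

So the date $-n_x$ varies with the environment on the scale $(\log x)^{2/3}$. Within one cross section, however, two objects sampled from those larger than $x$ have ages whose difference is tight. Theorems~\ref{th:bm}--\ref{th:loc} are proved in Subsections~\ref{ss:bm}--\ref{ss:loc}.

\section{Discussion of Related Models}\label{s:related}

\subsection{Finitely Many Objects}

Consider $d$ objects with the same $\omega$ and ordered sizes $\Lambda_{(1)}\ge\dots\ge\Lambda_{(d)}$. Put $a_d=\inf\{x:\Pw[\Lambda>x]\le1/d\}$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process.

\begin{corollary}
For almost every $\omega$ and each $k$, the $\Pw$-law of $(\Lambda_{(i)}/a_d)_{i\le k}$ converges to that of $(\Gamma_i^{-1/\alpha})_{i\le k}$ as $d\to\infty$. If {\rm(M)} holds and $\sigma>0$, then $(\log a_d-\alpha^{-1}\log d)/\sqrt{\log d}$ converges in distribution to a centered normal law with variance $\sigma^2/(\alpha^3m)$.
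\end{corollary}

\begin{proof}
The first claim is the Poisson limit for i.i.d.\ samples with a regularly varying tail \cite{Re87}. Regular variation also gives $\alpha\log a_d=\log d+L(\log a_d)+o(1)$ and $\log a_d\sim\alpha^{-1}\log d$. Now apply the functional limit in Theorem~\ref{th:bm}.
\end{proof}

The rank-size rule therefore holds, but its level has fluctuations that grow with $d$.

\subsection{Affine Recursions}

The stationary solution of Kesten's recursion $R_{n+1}=\mu(J_n)R_n+1$ is distributed as $R=\sum_{n\ge0}\Pi_n$.

\begin{corollary}\label{cor:affine}
For almost every $\omega$, $\Pw[R>x]\asymp U(x)$. Theorem~\ref{th:bm} and Theorem~\ref{th:cube}(i) hold with $R$ or $M$ in place of $\Lambda$.
\end{corollary}

The first claim is proved in Subsection~\ref{ss:main}. The second follows because the proofs of those two results use only that the tail is comparable to $U$.

\section{Proofs}\label{s:proofs}

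Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $\omega$, $n$ or $x$, but the meaning of ``$x$ large'' may depend on $\omega$. We often write $p_n$ and $U$ for $p_n(x)$ and $U(x)$.

\subsection{Estimates for the Multiplicative Process}

Let $\theta$ range over a compact subset of $(0,\bar\theta)$. The laws proportional to $e^{\theta y}K(dy)$, $K\in\cK$, then form a weakly compact set of nonlattice laws with uniformly bounded moments. Hence $\psi_k$ and its first three derivatives are bounded there, and $\psi_k''\ge c$. By the ergodic theorem and equicontinuity, a.s.\ $\Psi_n/n\to\psi$ locally uniformly on $(0,\bar\theta)$, together with two derivatives. Also $V_n=o(|n|)$ as $n\to\pm\infty$. We fix an $\omega$ with these properties.

The first lemma is the classical estimate of \cite{BR60}, in a uniform version.

\begin{lemma}\label{lem:BR}
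Uniformly for $\theta$ in a compact subset of $(0,\bar\theta)$,
\begin{equation}\label{eq:BR1}
\Pw[S_n>t]\le C(1+n)^{-1/2}e^{\Psi_n(\theta)-\theta t}\qquad(n\ge0,\ t\in\mathbb R).
\end{equation}
Moreover, uniformly as $n\to\infty$ with $t-\Psi_n'(\theta)=o(\sqrt n)$,
\begin{equation}\label{eq:BR2}
\Pw[S_n>t]\sim\frac{e^{\Psi_n(\theta)-\theta t}}{\theta\sqrt{2\pi\Psi_n''(\theta)}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pw[S_n>t]=e^{\Psi_n(\theta)-\theta t}\,\Ew^\theta[e^{-\theta(S_n-t)};S_n>t]$. By compactness, the characteristic functions of the tilted laws have modulus at most $e^{-cs^2}$ for $s$ near $0$. On each compact set not containing $0$, their modulus is uniformly less than one. Third moments are bounded. So, for integrable $g$ with compactly supported Fourier transform, the inversion formula and dominated convergence give
\[
\sqrt{2\pi\Psi_n''(\theta)}\;\Ew^\theta[g(S_n-t)]-\exp\Big\{-\frac{(t-\Psi_n'(\theta))^2}{2\Psi_n''(\theta)}\Big\}\int g\longrightarrow0,
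\]
uniformly in $t$, $\theta$ and the laws. Bounding the indicator of an interval above and below by such functions extends this to intervals, as in Stone's local limit theorem \cite{St65}. In particular, unit intervals have $\Pw^\theta$-probability at most $C(1+n)^{-1/2}$. Both claims follow by cutting $(t,\infty)$ into short intervals.
\end{proof}

The function $\theta\psi_k'(\theta)-\psi_k(\theta)$ is nonnegative and has derivative $\theta\psi_k''(\theta)$. Therefore
\begin{equation}\label{eq:entropy}
\theta\psi_k'(\theta)-\psi_k(\theta)\ge c\qquad(\beta\le\theta\le\alpha).
\end{equation}
The left side is $\theta^2$ times the derivative of $\psi_k(\theta)/\theta$. So there is a constant $\kappa>0$ with $\psi_k(\beta)\le(\beta/\alpha)\psi_k(\alpha)-3\kappa$ for all $k$. Fix $0<\eta<\min(\alpha/4,\bar\theta-\alpha)$ such that $|\psi_k(\theta)-\psi_k(\alpha)|\le\kappa/2$ on $\Theta=[\alpha-\eta,\alpha+\eta]$. Define
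\[
\rho_n=\sum_{r\ge0}e^{-\kappa r+V_{n-r}-V_n}\ge1,\qquad q_n=q_n(x)=(1+n)^{-1/2}\min_{\theta\in\Theta}e^{\Psi_n(\theta)}x^{-\theta}.
\]
By \eqref{eq:BR1}, $p_n\le Cq_n$. The factor $\rho_n$ will absorb any irregularity of the environment after time $-n$. Indeed, for integers $k\le n$ and $\theta\in\Theta$,
\begin{equation}\label{eq:gap}
\exp\Big\{\sum_{i=k+1}^n\big(\psi_i(\beta)-\psi_i(\theta)\big)\Big\}\le e^{-2\kappa(n-k)}\big(1+e^{V_k-V_n}\big)\le2e^{-\kappa(n-k)}\rho_n .
\end{equation}

The next lemma locates the relevant starting times. It also shows that the factors $\rho_n$, although unbounded, are harmless after summation. Let $\cN_\epsilon=\{n:|n-N|\le\epsilon N\}$.

\begin{lemma}\label{lem:window}
There is $\epsilon_0\in(0,1/4)$ such that the following hold for large $x$.
\begin{enumerate}
\item[(i)] For $n\in\cN_{2\epsilon_0}$, the equation $\Psi_n'(\theta)=u$ has a solution $\theta_n\in\Theta$, and $p_n\ge cq_n$. If $n/N\to1$, then $\theta_n\to\alpha$.
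\item[(ii)] For each $\epsilon>0$ there is $c_\epsilon>0$ with $\sum_{n\notin\cN_\epsilon}\rho_nq_n\le e^{-c_\epsilon u}U$.
\item[(iii)] For $n\in\cN_{\epsilon_0}$, we have $\rho_nq_n\le C\sum_{r=0}^ne^{-\kappa r/2}p_{n-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\Psi_n'/n\to\psi'$, from $\psi'(\alpha)=m$ and from \eqref{eq:BR2}. In particular $U\ge p_{\lfloor N\rfloor}=e^{-\alpha u+o(u)}$.

Since $V_n=o(|n|)$, we have $\rho_n=e^{o(n)}$. So $\rho_nq_n\le\exp\{n\psi(\theta)+o(n)-\theta u\}$ for each $\theta\in\Theta$. For a small $s>0$, take $\theta=\alpha+s$ when $n<(1-\epsilon)N$ and $\theta=\alpha-s$ when $n>(1+\epsilon)N$. As $\psi(\alpha\pm s)=\pm ms+O(s^2)$, both sums are at most $\exp\{-\alpha u-\epsilon su+Cs^2u+o(u)\}$. This proves (ii).

For (iii), the terms of $\rho_n$ with $r>\epsilon_0N$ add up to at most $1$ when $x$ is large. If $r\le\epsilon_0N$, then $k=n-r$ belongs to $\cN_{2\epsilon_0}$ and $\theta_k$ attains the minimum in $q_k$. Hence
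\[
q_n\le q_k\,e^{\Psi_n(\theta_k)-\Psi_k(\theta_k)}\le Cp_k\,e^{V_n-V_k+\kappa r/2}.
\]
Multiply by $e^{-\kappa r+V_k-V_n}$ and sum over $r$.
\end{proof}

Choose $\epsilon_u\ge u^{-1/4}$ tending to $0$ slowly enough, and write $\cN=\cN_{\epsilon_u}$. For large $x$, Lemma~\ref{lem:window} then gives
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\rho_nq_n\le CU,\qquad \sum_{n\notin\cN}\rho_nq_n\le e^{-\sqrt u}\,U .
\end{equation}
By \eqref{eq:BR2}, for each fixed $t>0$,
\begin{equation}\label{eq:ratio}
p_n(tx)/p_n(x)\to t^{-\alpha}\quad\text{uniformly in }n\in\cN .
\end{equation}
It follows that $U$ is regularly varying with index $-\alpha$.

\subsection{Estimates for the Branching Process}

On the scale of cube roots, branching differs from multiplication by an error that does not grow with the population. To see this, let
\[
\Delta_k=\sup_{z\ge1}z^{-2/3}\big|e^{-X_k}\Phi_k(z)-z\big| .
\]
By (A3) and the Marcinkiewicz--Zygmund inequality, applied given $J_{-k}$, we have
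\[
\Ew[\Delta_k^r]\le C_r\sum_{z\ge1}z^{r/2-2r/3}<\infty\qquad(r>6).
\]
So all moments of $\Delta_k$ are bounded. Since $|a^{1/3}-b^{1/3}|\le|a-b|/b^{2/3}$,
\begin{equation}\label{eq:cube}
\big|\Phi_k(z)^{1/3}-(e^{X_k}z)^{1/3}\big|\le e^{X_k/3}\Delta_k\ind\{z\ge1\}.
\end{equation}
Start $z\ge1$ individuals at time $-n$. For $k\le n$, let $Y_k$ be the number of their descendants at time $-k$, and put
\[
D_k=\Pi_k\Delta_k^3\ind\{Y_k\ge1\},\qquad E_{n,r}=\Big(\sum_{k=1}^{n-r}D_k^{1/3}\Big)^3 .
\]
Then \eqref{eq:cube} gives
\begin{equation}\label{eq:path}
\begin{split}
\big|(\Pi_{k-1}Y_{k-1})^{1/3}-(\Pi_kY_k)^{1/3}\big|&\le D_k^{1/3},\\
\big|Z_n(z)^{1/3}-(\Pi_{n-r}Y_{n-r})^{1/3}\big|&\le E_{n,r}^{1/3}\qquad(0\le r\le n).
\end{split}
\end{equation}
As in Lemma~\ref{lem:stat},
\begin{equation}\label{eq:alive}
\Pw[Y_k\ge1]\le z^\beta e^{\Psi_n(\beta)-\Psi_k(\beta)}.
\end{equation}

The following lemma bounds the branching error and the chance that two distant products are both large.

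\begin{lemma}\label{lem:error}
For $n\ge r\ge0$, $z\ge1$ and $t>0$,
\begin{gather}
\Pw[E_{n,r}>tx]\le Cz^\beta\max(t^{-3\alpha/4},t^{-5\alpha/4})\,e^{-\kappa r/2}\rho_nq_n,\label{eq:err}\\
\sum_{k=0}^n\Pw\big[\min(\Pi_k,\Pi_n)>x(1+n-k)^{-2}\big]\le C\rho_nq_n.\label{eq:pair}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$ attain the minimum in $q_n$. If $\Gamma\ge0$ is independent of $\Pi_h$ under $\Pw$, then \eqref{eq:BR1} yields
\begin{equation}\label{eq:gain}
\Pw[\Pi_h\Gamma>y]\le C(1+h)^{-1/2}y^{-\theta}\,\Ew[(\Pi_h\Gamma)^\theta].
\end{equation}
The variable $D_k$ is the product of the independent factors $\Pi_{k-1}$, $e^{X_k}\Delta_k^3$ and $\ind\{Y_k\ge1\}$. The second has a bounded $\theta$th moment by H\"older's inequality. By \eqref{eq:alive} and \eqref{eq:gap},
\[
\Ew[D_k^\theta]\le Cz^\beta e^{\Psi_k(\theta)+\Psi_n(\beta)-\Psi_k(\beta)}\le Cz^\beta e^{-\kappa(n-k)}\rho_ne^{\Psi_n(\theta)}.
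\]
Apply \eqref{eq:gain} with $h=k-1$, and use $1+n\le(1+k)(1+n-k)$. We obtain
\begin{equation}\label{eq:Dk}
\Pw[D_k>y]\le Cz^\beta(x/y)^\theta(1+n-k)^{1/2}e^{-\kappa(n-k)}\rho_nq_n .
\end{equation}
If $E_{n,r}>tx$, then $D_k>tx/(8(1+n-k)^6)$ for some $k\le n-r$, because $\sum_{j\ge1}j^{-2}<2$. A union bound proves \eqref{eq:err}.

Next, $\min(\Pi_k,\Pi_n)\le\Pi_k(\Pi_n/\Pi_k)^{\beta/\theta}$. The $\theta$th moment of the right side is $e^{\Psi_k(\theta)+\Psi_n(\beta)-\Psi_k(\beta)}$. By \eqref{eq:gain} with $h=k$, this variable therefore satisfies \eqref{eq:Dk} with $z=1$. Summing over $k$ proves \eqref{eq:pair}.
\end{proof}

We can now prove the sharp estimate for a process without reflection.

\begin{lemma}\label{lem:sharp}
Fix $z\ge1$. For all $n\ge0$, we have $w_n(z)\le C_z\rho_n$ and $\Pw[Z_n(z)>x]\le C_z\rho_nq_n$. Moreover,
\begin{equation}\label{eq:sharp}
\lim_{x\to\infty}\ \max_{n\in\cN}\ \frac{\big|\Pw[Z_n(z)>x]-w_n(z)p_n\big|}{\rho_np_n}=0 .
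\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:path} with $r=0$, the event $Z_n(z)>x$ implies $z\Pi_n>x/8$ or $E_{n,0}>x/8$. So the bound on its probability follows from \eqref{eq:BR1} and \eqref{eq:err}.

Let $W^{(r)}=Y_{n-r}\Pi_{n-r}/\Pi_n$, which converges to $W=W_n(z)$ as $r\to\infty$. For every integer $k\le n$, \eqref{eq:alive} and \eqref{eq:gap} give
\[
\Ew^\alpha[(D_k/\Pi_n)^\alpha]=\Ew^\alpha[\Delta_k^{3\alpha}]\,\Pw[Y_k\ge1]\,e^{V_k-V_n}\le C_ze^{-\kappa(n-k)}\rho_n .
\]
Use the first line of \eqref{eq:path} and the inequality $(\sum_{j\ge r}b_j)^{3\alpha}\le C\sum_{j\ge r}(1+j)^{6\alpha}b_j^{3\alpha}$ for $b_j\ge0$. They give
\[
\Ew^\alpha\big|W^{1/3}-(W^{(r)})^{1/3}\big|^{3\alpha}\le C_ze^{-\kappa r/2}\rho_n .
\]
Taking $r=0$ shows that $w_n(z)\le C_z\rho_n$. For every $\delta>0$ we have $|a^{3\alpha}-b^{3\alpha}|\le\delta a^{3\alpha}+C_\delta|a-b|^{3\alpha}$. Hence there are constants $\delta_r\to0$, independent of $n$, such that
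\begin{equation}\label{eq:Wr}
\big|w_n(z)-\Ew^\alpha[(W^{(r)})^\alpha]\big|\le\delta_r\rho_n .
\end{equation}

Now fix $r$ and $t>0$, and apply Lemma~\ref{lem:BR} with $\theta=\theta_n$. For each integer $y\ge1$, uniformly in $n\in\cN$,
\[
\Pw[y\Pi_{n-r}>tx]/p_n=(y/t)^\alpha e^{V_{n-r}-V_n}+o(1).
\]
The left side is at most $C_{r,t}\,y^{\alpha+\eta}$ for all $y\ge1$. The integer variable $Y_{n-r}$ is independent of $\Pi_{n-r}$ and is at most $z\prod_{i=n-r+1}^ne^{X_i}(1+\Delta_i)$. It therefore has a bounded moment of some order greater than $\alpha+\eta$. By uniform integrability,
\begin{equation}\label{eq:breiman}
\frac{\Pw[\Pi_{n-r}Y_{n-r}>tx]}{p_n}=t^{-\alpha}\Ew[Y_{n-r}^\alpha]e^{V_{n-r}-V_n}+o(1)=t^{-\alpha}\Ew^\alpha[(W^{(r)})^\alpha]+o(1),
\end{equation}
uniformly in $n\in\cN$.

Let $0<\epsilon<1/2$. By \eqref{eq:path}, outside the event $\{E_{n,r}>\epsilon^3x\}$, the event $\{Z_n(z)>x\}$ lies between the two events $\{\Pi_{n-r}Y_{n-r}>(1\pm\epsilon)^3x\}$. Combine \eqref{eq:err}, \eqref{eq:Wr} and \eqref{eq:breiman}, and recall that $q_n\le Cp_n$ on $\cN$. The upper limit in \eqref{eq:sharp} is at most $C_z(\epsilon+\delta_r)+C_{z,\epsilon}e^{-\kappa r/2}$. Let $r\to\infty$ and then $\epsilon\to0$.
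\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:none} and Corollary \ref{cor:affine}}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with the \emph{upper bounds}. Clearly $\Pw[M>x]\le U$. By Lemma~\ref{lem:sharp} and \eqref{eq:sum}, $\Pw[\Lambda>x]\le\sum_n\Pw[Z_n(l)>x]\le CU$.

Next we prove the \emph{lower bounds}. The number of indices $n$ with $\Pi_n>x$ has mean $U$. By \eqref{eq:pair} and \eqref{eq:sum}, its second moment is at most $CU$. The Cauchy--Schwarz inequality gives $\Pw[M>x]\ge cU$.

To pass to $\Lambda$ we raise the barrier, as in \cite{JT10}. Write $\Lambda^y$ for the stationary size with barrier $y$. We have $\max(a+a',y+y')\le\max(a,y)+\max(a',y')$. By induction on time, given the states, $\Lambda^y$ is therefore stochastically smaller than a sum of $y$ independent copies of $\Lambda^1$. Hence
\[
\Pw[\Lambda^y>yx]\le y\,\Pw[\Lambda^1>x]\le y\,\Pw[\Lambda>x].
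\]
Start $y$ individuals at time $-n$. If $\Pi_n>x$ and $E_{n,0}\le yx/8$, then $Z_n(y)>yx/8$ by \eqref{eq:path}. Using \eqref{eq:err}, \eqref{eq:sum} and $\beta\le\alpha/2$, we get
\[
y\,\Pw[\Lambda>x/8]\ge\Pw[M>x]-\sum_n\Pw[E_{n,0}>yx/8]\ge(c-Cy^{-\alpha/4})\,U(x).
\]
Fix $y$ large. Since $U$ is regularly varying, $\Pw[\Lambda>x]\ge cU(x)$ for large $x$.

We turn to the \emph{exact asymptotics}. The variables $Z_n(\Lambda_{-n})=\max_{j\ge n}Z_j(l)$ decrease from $\Lambda$ to $0$ as $n$ grows. Let $\zeta_n=\Phi_{n+1}(\Lambda_{-n-1})$. Then $\Lambda_{-n}=\max(\zeta_n,l)$ and $Z_{n+1}(\Lambda_{-n-1})=Z_n(\zeta_n)$. Under $\Pw$, the variable $\zeta_n$ is independent of the map $Z_n$. Telescoping gives the identity
\[
\Pw[\Lambda>x]=\sum_{n\ge0}\sum_{z=0}^{l-1}\Pw[\zeta_n=z]\,\big(\Pw[Z_n(l)>x]-\Pw[Z_n(z)>x]\big).
\]
By Lemma~\ref{lem:sharp}, $H_n\le C\rho_n$. The $n$th term differs from $H_np_n$ by at most $C\rho_nq_n$ for all $n$, and by $o(\rho_np_n)$ uniformly on $\cN$. So \eqref{eq:sum} gives
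\[
\Pw[\Lambda>x]=\sum_{n\ge0}H_np_n+o(U).
\]
By the lower bound, this is the first relation in \eqref{eq:main}.

For $M$, telescope the variables $\Pi_nM_{-n}$ in the same way. With $\zeta_n=e^{X_{n+1}}M_{-n-1}$, the $n$th term is $\Ew[p_n(x)-p_n(x/\zeta_n);\zeta_n<1]$. By monotonicity, \eqref{eq:ratio} holds uniformly in $t\ge1$. The term is thus $(H_n^M+o(1))p_n$ uniformly on $\cN$, and the second relation follows.

Finally, regular variation follows from \eqref{eq:main}, \eqref{eq:sum}, \eqref{eq:ratio} and the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:none}]
The moment bound on $\Delta_k$ and the inequalities \eqref{eq:path} use only (A3). They give
\[
\Lambda^{1/3}\le(lM)^{1/3}+\sum_{k\ge1}\Pi_k^{1/3}\Delta_k .
\]
Here the $\Pi_k$ are functions of $\omega$ and decay exponentially a.s. Apply Minkowski's inequality under $\Pw$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
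The lower bound follows from $R\ge M$. Let $n^*$ maximize $\Pi_n$. If $R>3x$, then some $k$ satisfies
\[
\min(\Pi_k,\Pi_{n^*})=\Pi_k>x(1+|k-n^*|)^{-2}.
\]
Hence $\Pw[R>3x]\le CU(x)$ by \eqref{eq:pair} and \eqref{eq:sum}, and $U$ is regularly varying.
\end{proof}

\subsection{Proof of Theorem \ref{th:bm}}\label{ss:bm}

For $n\in\cN_{\epsilon_0}$, define
\[
F_n(u)=\alpha u+\min_{\theta\in\Theta}\{\Psi_n(\theta)-\theta u\}.
\]
As a function of $u$, the minimum has first derivative $-\theta_n$ and second derivative $-1/\Psi_n''(\theta_n)$. Taylor's formula at the point $\Psi_n'(\alpha)$ gives
\begin{equation}\label{eq:F}
F_n(u)=V_n-\frac{(u-\Psi_n'(\alpha))^2}{2\Psi_n''(\tilde\theta_n)},
\end{equation}
with $\tilde\theta_n$ between $\alpha$ and $\theta_n$. Here $\Psi_n''(\tilde\theta_n)\asymp N$ on $\cN_{\epsilon_0}$, and $\Psi_n''(\tilde\theta_n)\sim vN$ on $\cN$. By Lemma~\ref{lem:window} and Theorem~\ref{th:main},
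\begin{equation}\label{eq:LF}
x^\alpha p_n\asymp N^{-1/2}e^{F_n(u)},\qquad L(u)=\max_{n\in\cN}F_n(u)+O(\log u).
\end{equation}

Put $V_n'=\Psi_n'(\alpha)-mn$, so that $u-\Psi_n'(\alpha)=m(N-n)-V_n'$. Under (M), solving the Poisson equation writes each of $V_n$ and $V_n'$ as a martingale with bounded increments plus a bounded remainder. The same holds in reversed time. We use the standard consequences: Doob's inequality, Azuma's inequality, the functional central limit theorem and the law of the iterated logarithm. If $\sigma=0$, the martingale part of $V$ vanishes and $V$ is bounded.

Suppose that $\sigma=0$. The increments of $\Psi_n'(\alpha)$ are bounded, and by \eqref{eq:entropy}
\[
\Psi_n'(\alpha)-\Psi_k'(\alpha)\ge c(n-k)-C\qquad(n\ge k).
\]
This sequence crosses the level $u$ at some $n\sim N$. By \eqref{eq:F}, the sum of $N^{-1/2}e^{F_n(u)}$ over $\cN_{\epsilon_0}$ is therefore bounded above and below. Hence $x^\alpha U\asymp1$, which proves the first claim.

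Suppose that $\sigma>0$. By Azuma's inequality and the Borel--Cantelli lemma, a.s.\ for large $N$,
\begin{equation}\label{eq:azuma}
|V_n-V_k|+|V_n'-V_k'|\le C\sqrt{(1+|n-k|)\log N}\qquad(0\le k,n\le2N).
\end{equation}
Then $F_{\lfloor N\rfloor}(u)\ge V_{\lfloor N\rfloor}-C\log N$. For $n\in\cN$ and $s=|n-N|$,
\[
F_n(u)-V_{\lfloor N\rfloor}\le C\sqrt{(1+s)\log N}-cs^2/N+C\log N\le CN^{1/3}\log N .
\]
With \eqref{eq:LF}, this proves \eqref{eq:strong}. The remaining claims follow from the corresponding limit theorems for $V$. \qed

\subsection{Proof of Theorem \ref{th:cube}}\label{ss:cube}

Write $n=\lfloor N\rfloor+a\tau$ and $\cB_u(a)=(V_n-V_{\lfloor N\rfloor})/(\sigma\sqrt\tau)$, interpolated linearly. The choice of $\tau$ makes $m^2\tau^2/(2vN)=\sigma\sqrt\tau$. By \eqref{eq:azuma}, $V_n'=o(\tau)$ for $n\le 2N$. So \eqref{eq:F} gives a.s., uniformly for bounded $t$ and $n\sim N$,
\begin{equation}\label{eq:scale}
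\frac{F_n(u+m\tau t)-V_{\lfloor N\rfloor}}{\sigma\sqrt\tau}=\cB_u(a)-(1+o(1))\big(a-t+o(1)\big)^2 .
\end{equation}
By stationarity and the functional central limit theorem, $\cB_u\Rightarrow\cB$. Doob's inequality on dyadic blocks gives, for $b\ge1$,
\[
\P\Big[\sup_{|a|\ge b}|\cB_u(a)|/a^2>1/8\Big]\le Cb^{-3}.
\]
Thus, with probability close to one, the maximum of \eqref{eq:scale} over $a$ is attained in a fixed compact set. The errors $O(\log u)$ in \eqref{eq:LF} are $o(\sqrt\tau)$. The continuous mapping theorem proves (i).

The function $\cB(a)-a^2$ has a unique maximizer. Therefore the same argument, with \eqref{eq:sum} for the indices outside $\cN$, gives $(n_x-N)/\tau\Rightarrow\chi$ and
\begin{equation}\label{eq:sep}
\lim_{\gamma\downarrow0}\liminf_{x\to\infty}\P\Big[\sum_{|n-n_x|>\delta\tau}p_n\le e^{-\gamma\sqrt\tau}U\Big]=1\qquad\text{for every }\delta>0 .
\end{equation}
By the mean value theorem,
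\[
\alpha_x-\alpha=(1+o(1))\,\frac{m(N-n_x)-V_{n_x}'}{vN}.
\]
Since $m\tau/(vN)=(4\sigma^2/(vu))^{1/3}$ and $\chi$ is symmetric, (ii) follows.

For (iii), Lemma~\ref{lem:window}(iii) and \eqref{eq:sum} give, for large $x$ and all $k\ge1$,
\begin{equation}\label{eq:far}
\sum_{|n-n_x|>k}\rho_nq_n\le C\sum_{|n-n_x|>k/2}p_n+C\big(e^{-\kappa k/4}+e^{-\sqrt u}\big)U .
\end{equation}
Let $1\le\lambda\le\exp(bu^{1/3})$ and $\delta>0$. Split $\lambda^{\alpha_x}\sum_nH_np_n(\lambda x)$ into three parts.

The indices outside $\cN$ contribute at most $Ce^{Cbu^{1/3}-\sqrt u}U=o(U)$.

For $n\in\cN$, \eqref{eq:BR1} gives
\[
\lambda^{\alpha_x}p_n(\lambda x)\le C\lambda^{\alpha_x-\theta_n}q_n\le e^{o(\sqrt\tau)}q_n,
\]
since $\alpha_x-\theta_n\to0$ uniformly and $\sqrt\tau\asymp u^{1/3}$. By \eqref{eq:sep} and \eqref{eq:far}, the indices in $\cN$ with $|n-n_x|>\delta\tau$ therefore contribute $o(U)$ in probability.

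For the remaining indices, $|\theta_n-\alpha_x|\le C|n-n_x|/N\le C\delta u^{-1/3}$. As $\log\lambda=o(\sqrt n)$, \eqref{eq:BR2} gives $\lambda^{\alpha_x}p_n(\lambda x)=p_n(x)\exp\{O(b\delta)+o(1)\}$.

These estimates are uniform in $\lambda$ and include $\lambda=1$. Apply Theorem~\ref{th:main} at the levels $x$ and $\lambda x$, and let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{th:loc}}\label{ss:loc}

We need a localization lemma for a walk with a small deterministic drift. Its proof uses the splitting into three parts that is familiar from the theory of conditioned random walks \cite{Ko76}.

\begin{lemma}\label{lem:golosov}
Assume {\rm(M)} and $\sigma>0$. Let $g$ be a deterministic function on $\{0,\dots,T\}$ with $|g(j)-g(j-1)|\le b/\sqrt T$. Put $f(j)=V_j+g(j)$, and let $j^*$ be the first maximizer of $f$. Then, for $k\ge1$,
\[
\E\sum_{|j-j^*|>k}e^{f(j)-f(j^*)}\le C_b\,k^{-1/2}.
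\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $b$. We first show that, for $y\ge0$ and either sign,
\begin{equation}\label{eq:ballot}
\P\big[f(j\pm i)-f(j)\le y\text{ for }0\le i\le r\big]\le C(1+y)(1+r)^{-1/2},
\end{equation}
whenever the indices lie in $\{0,\dots,T\}$.

Use the martingale decomposition in the relevant direction of time, and sample it every $r_0$ steps. Since $\sigma>0$, a fixed large $r_0$ gives a martingale $\mathcal M_i$, $\mathcal M_0=0$, with bounded increments of conditional variance at least $1$. Put $h=r_0b/\sqrt T$, and let $b_0$ bound the increments of $hi-\mathcal M_i$. For a suitable constant $C$, the event in \eqref{eq:ballot} implies that
\[
Q_i:=y+C+b_0+hi-\mathcal M_i\ge b_0\qquad(i\le r/r_0).
\]
Let $s=\lfloor\delta r\rfloor$, where $\delta\le1/r_0$ is so small that $h\sqrt s\le1/4$. We may assume $Q_0\le\sqrt s$, since otherwise \eqref{eq:ballot} is trivial. Let $\varsigma$ be the minimum of $s$ and the exit time of $Q$ from $[b_0,\sqrt s]$. Then $0\le Q_\varsigma\le2\sqrt s$, and optional stopping gives
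\[
\E Q_\varsigma=Q_0+h\,\E\varsigma,\qquad \E\varsigma\le\E Q_\varsigma^2\le2\sqrt s\,\E Q_\varsigma .
\]
Hence $\E Q_\varsigma\le2Q_0$. The probability in \eqref{eq:ballot} is at most $\P[Q_\varsigma>\sqrt s]+\P[\varsigma=s]\le6Q_0/\sqrt s$, as required.

We use two further facts. By the Berry--Esseen theorem (see \cite{Na61} for Markov chains), $V_r$ lies in any given unit interval with probability at most $Cr^{-1/2}$. Also, under (M), the joint law of a fixed number of disjoint blocks of $\omega$ is at most a constant times the product of their laws.

Let $j=a+r$ with $r\ge3$, and let $y\ge1$ be an integer. Suppose that $j^*=a$ and $f(a)-f(j)\in[y-1,y)$. Then five conditions hold.
\begin{itemize}
\item On $[0,a]$, we have $f\le f(a)$.
\item On the first third of $[a,j]$, we have $f\le f(a)$.
\item On the last third of $[a,j]$, we have $f\le f(j)+y$.
\item On $[j,T]$, we have $f\le f(j)+y$.
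\item The increment over the middle third lies in a unit interval determined by the other two thirds.
\end{itemize}
By \eqref{eq:ballot} and the two facts, the probability of this is at most
\[
Cy^2\,r^{-3/2}\,(1+a)^{-1/2}(1+T-a-r)^{-1/2}.
\]
For $r=1,2$ the same bound follows from the first and fourth conditions. The sum over $a$ of the product of the last two factors is bounded. Multiply by $e^{1-y}$ and sum over $y\ge1$ and $r>k$. The case $j<j^*$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
The age $A$ is finite, since otherwise $\Lambda=Z_n(\Lambda_{-n})$ for all $n$, and these variables are eventually $0$. On $\{A=n\}$ we have $\Lambda=Z_n(l)$. So Lemma~\ref{lem:sharp} and Theorem~\ref{th:main} give, for large $x$,
\begin{equation}\label{eq:age}
\Pw[A=n\mid\Lambda>x]\le C\rho_nq_n/U .
\end{equation}
If $\sigma=0$, then $\rho_n\le C$, $q_n\le C(1+n)^{-1/2}x^{-\alpha}$ and $U\asymp x^{-\alpha}$. Together with \eqref{eq:sum}, this proves the first claim.

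Let $\sigma>0$. By \eqref{eq:age} and \eqref{eq:far}, it suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{k\to\infty}\limsup_{x\to\infty}\P\Big[\sum_{|n-n_x|>k}p_n>\delta U\Big]=0\qquad\text{for every }\delta>0 .
\end{equation}
Fix $b$ and let $\mathcal D=\{n:|n-N|\le b\tau\}$. Theorem~\ref{th:cube}(ii) and \eqref{eq:sep} show that, with a probability that tends to one as $x\to\infty$ and then $b\to\infty$, we have $n_x\in\mathcal D$ and $\sum_{n\notin\mathcal D}p_n\le\delta U/2$. It remains to treat the indices in $\mathcal D$.

By \eqref{eq:azuma}, a.s.\ for large $x$, all the $\theta_n$ with $n\in\mathcal D$ lie in a deterministic interval $\Theta_x=[\alpha-C_bN^{-1/3},\alpha+C_bN^{-1/3}]$. Let $n_1=\min\mathcal D$ and $T=|\mathcal D|-1$, so that $T\asymp N^{2/3}$. Define
\[
g(j)=\alpha u+\min_{\theta\in\Theta_x}\{\Psi_{n_1}(\theta)+j\psi(\theta)-\theta u\},\qquad f(j)=V_{n_1+j}-V_{n_1}+g(j).
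\]
The function $g$ depends only on the environment in generations $1,\dots,n_1$. Its increments are bounded by $\max_{\Theta_x}|\psi|\le C_b/\sqrt T$. For $\theta\in\Theta_x$ and $0\le j\le T$, Taylor's formula gives
\[
\Psi_{n_1+j}(\theta)-\Psi_{n_1}(\theta)-j\psi(\theta)=V_{n_1+j}-V_{n_1}+(\theta-\alpha)(V'_{n_1+j}-V'_{n_1})+O(N^{-2/3}T).
\]
Therefore
\[
\max_{0\le j\le T}|F_{n_1+j}(u)-f(j)|\le\mathcal E_x:=C_b\Big(1+T^{-1/2}\max_{j\le T}|V'_{n_1+j}-V'_{n_1}|\Big),
\]
and $\mathcal E_x$ is tight by Doob's inequality. Let $j^*$ be the first maximizer of $f$. By \eqref{eq:LF},
\begin{equation}\label{eq:compare}
p_{n_1+j}/p_{n_1+j^*}\le Ce^{2\mathcal E_x}e^{f(j)-f(j^*)}.
\end{equation}

Given the first $n_1$ generations, the law of the later environment is at most a constant times its stationary law. So Lemma~\ref{lem:golosov} applies conditionally. With \eqref{eq:compare}, it shows that
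\[
\sum_{j:\,|j-j^*|>k}p_{n_1+j}\big/p_{n_1+j^*}
\]
tends to $0$ in probability as $x\to\infty$ and then $k\to\infty$. When $n_x\in\mathcal D$ and this ratio is less than $1$, we have $|n_x-n_1-j^*|\le k$, because $p_{n_x}\ge p_{n_1+j^*}$. Since $U\ge p_{n_1+j^*}$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
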